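# A short proof of the correspondence between controlled products and coarse compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oguni and Yamauchi proved that controlled products on a proper metric space $X$ classify its coarse compactifications. They also determined when the space $X\cup\partial X$ associated with a pre-controlled product is compact. We give a short, self-contained proof of both theorems. We show that, on any metric space, a pre-controlled product amounts to a second metric on $X$ of a simple kind. Both theorems follow by completing this metric.

## 1. Introduction

### Definitions

The definitions are those of [FOY]. Let $(X,d)$ be a metric space with base point $o$, and put $|x|=d(o,x)$. All functions called $\rho$ are non-decreasing in each variable, with arguments and values in $[0,\infty)$.

A *pre-controlled product* is a symmetric function $(\cdot|\cdot):X^2\to[0,\infty)$ such that, for some $\rho_1,\rho_2,\rho_3$ and all $x,y,z\in X$:

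- **(CP1)** $\min\{(x|y),(y|z)\}\le\rho_1((x|z))$;
- **(CP2)** $(x|y)\le\rho_2(|x|)$;
- **(CP3)** $|x|\le\rho_3((x|y),d(x,y))$.

It is a *controlled product* if in addition, for some $\rho_4$:

- **(CP4)** whenever $R\ge0$ and $|x|>\rho_4(R)$, there is $y$ with $|y|\le\rho_4(R)$ and $(x|y)\ge R$.

Two products are *coarsely equivalent* if there are $\rho_\pm$, with $\rho_-(t)\to\infty$ as $t\to\infty$, such that $\rho_-((x|y))\le(x|y)'\le\rho_+((x|y))$ for all $x,y$.

For arbitrary sequences $\mathbf x=(x_i)$ and $\mathbf y=(y_i)$ in $X$, write $\mathbf x\sim\mathbf y$ if $(x_i|y_i)\to\infty$. Call $\mathbf x$ a *Gromov sequence* if $(x_i|x_j)\to\infty$ as $i,j\to\infty$. Let $\partial X$ be the set of $\sim$-classes of Gromov sequences, and let $\overline X=X\sqcup\partial X$. A point of $X$ has its constant sequence as its only representative. For $a,b\in\overline X$ put
$$(a|b)=\inf\Big\{\liminf_i\,(x_i|y_i):\ \mathbf x\text{ represents }a,\ \mathbf y\text{ represents }b\Big\}.$$
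The topology of $\overline X$ is the one defined by the entourages
$$V_n=\{(a,b)\in\overline X^2:(a|b)>n\}\cup\{(x,y)\in X^2:d(x,y)<1/n\},\qquad n\ge1.$$
We will prove that these form a base of a metrizable uniformity.

Suppose that $X$ is *proper*, meaning that closed bounded sets are compact. A bounded continuous $f:X\to\mathbb C$ is a *Higson function* if for all $\varepsilon,R>0$ there is a bounded set outside which $d(x,y)<R$ implies $|f(x)-f(y)|<\varepsilon$. The *Higson compactification* $hX$ is the compactification to which exactly the Higson functions extend continuously. A compactification $K$ of $X$ is *coarse* if it is metrizable and $\mathrm{id}_X$ extends to a continuous map $hX\to K$. Two compactifications are *equivalent* if $\mathrm{id}_X$ extends to a homeomorphism between them.

### Known results

The two main theorems of Fukaya, Oguni and Yamauchi are the following.

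**Theorem A** ([FOY, Theorem 1.8]). *For a pre-controlled product on a metric space $X$, the space $\overline X$ is compact if and only if $X$ is proper and (CP4) holds.*

**Theorem B** ([FOY, Theorem 1.12]). *Let $X$ be proper. The assignment $(\cdot|\cdot)\mapsto\overline X$ induces a bijection from coarse equivalence classes of controlled products on $X$ to equivalence classes of coarse compactifications of $X$.*

The proof in [FOY, §§2–4] is the only earlier one I know. Grzegrzolka and Siegert [GS] and Hartmann [H] later gave a different description of such compactifications and their boundaries, by proximity relations.

### What is new

We prove Theorems A and B in full. The proof rests on a correspondence between products and metrics (Theorem C in §3). This correspondence needs neither properness nor (CP4), and it appears to be new in that generality.

In [FOY] the boundary is built first, and the control functions are then carried through estimates at boundary points. Here the control functions are eliminated at the outset, and the metric is built before the boundary. Most steps of the original proof then become unnecessary.

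| Step in [FOY] | Here |
|---|---|
| Seven properties of the extended product, and the uniformity axioms on $\overline X$ (Lemmas 2.4, 2.6) | Replaced by one comparison of $V_n$ with the metric of a completion |
| Three-case proof that $\overline X$ is complete (Lemma 2.8) | A completion is complete |
| Construction and continuity of maps between compactifications (Proposition 3.4) | Uniformly continuous maps extend to completions |
| The algebra of Gromov functions, and a cited separation theorem for $hX$ (§4) | Not used; distance functions suffice |
| Direct verification of (CP4) for the inverse product, and construction of a homeomorphism (Theorem 4.6) | Theorem A and uniqueness of completions |

We use no result of [FOY] and cite no metrization theorem. Apart from the definition of $hX$, we assume only elementary facts about compactness and metric completions.

Several ingredients have precedents.

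- Dydak [D] describes coarse structures by relations between sequences.
- The chain argument in §3 goes back to Frink [F]. We include it in full, in the form found in [K, Chapter 6].
- For hyperbolic spaces, it is standard to obtain the boundary by completing a visual metric. Truncation by $d$ appears in [DSU, §3.6.3].
- The product in Theorem C(b) is a variant of the one in [FOY, Theorem 4.6].
- Lemma 3 is a metrizable form of Roe's universal property of $hX$ [R, Proposition 2.39]. We prove it directly.

## 2. Eliminating the control functions

The word "bounded", applied to a sequence in $X$, always refers to $d$. A sequence $\mathbf x$ *escapes* if $|x_i|\to\infty$. Two sequences are *parallel* if $\sup_i d(x_i,y_i)<\infty$.

To prove that a numerical sequence has a given limit, it suffices to show that every subsequence has a further subsequence with that limit. This justifies the phrase "we may assume" in the limit arguments below. In particular, we may assume that a given sequence in $X$ is bounded or escapes.

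**Lemma 1.** *A symmetric function $(\cdot|\cdot):X^2\to[0,\infty)$ is a pre-controlled product if and only if:*

- **(S1)** *the relation $\sim$ is transitive;*
- **(S2)** *if $\mathbf x\sim\mathbf y$, then $\mathbf x$ escapes;*
- **(S3)** *if $\mathbf x,\mathbf y$ are parallel and escape, then $\mathbf x\sim\mathbf y$.*

*Two products are coarsely equivalent if and only if they define the same relation $\sim$.*

*Proof.* For functions $f,g:S\to[0,\infty)$ on any set $S$, the following are equivalent:

1. $f(s_i)\to\infty$ implies $g(s_i)\to\infty$;
2. $f\le\rho_+\circ g$ for some $\rho_+$;
3. $\rho_-\circ f\le g$ for some $\rho_-$ tending to infinity.

Each of 2 and 3 clearly implies 1. Given 1, take
$$\rho_+(t)=\sup\big(\{0\}\cup\{f(s):g(s)\le t\}\big),\qquad \rho_-(t)=\inf\big(\{t\}\cup\{g(s):f(s)\ge t\}\big).$$
By 1, the first function is finite and the second tends to infinity.

This proves the last assertion, and also (CP1)$\Leftrightarrow$(S1) and (CP2)$\Leftrightarrow$(S2). Condition (CP3) is equivalent to a bound $|x|\le\rho\big((x|y)+d(x,y)\big)$, as one sees by taking $\rho(t)=\rho_3(t,t)$. So (CP3) fails exactly when $(x_i|y_i)+d(x_i,y_i)$ is bounded for some escaping $\mathbf x$ and some $\mathbf y$. That is exactly the failure of (S3). ∎

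## 3. Products are metrics

Two functions $u,v:X^2\to[0,\infty)$ are *uniformly equivalent* if $u(x_i,y_i)\to0\iff v(x_i,y_i)\to0$ for all $\mathbf x,\mathbf y$. Equivalently, each set $\{u<\varepsilon\}$ with $\varepsilon>0$ contains a set $\{v<\eta\}$ with $\eta>0$, and vice versa.

Consider the following conditions on a symmetric function $u:X^2\to[0,\infty)$, each required for all $\mathbf x,\mathbf y$.

- **(L)** If $\mathbf x$ is bounded, then $u(x_i,y_i)\to0\iff d(x_i,y_i)\to0$.
- **(H)** If $\mathbf x,\mathbf y$ are parallel and escape, then $u(x_i,y_i)\to0$.
- **(G)** $\mathbf x\sim\mathbf y$ if and only if $\mathbf x$ escapes and $u(x_i,y_i)\to0$.

A *Higson metric* is a metric on $X$ satisfying (L) and (H). Given a pre-controlled product, we call $u$ *adapted* to it if $u$ satisfies (L) and (G). Every adapted metric is a Higson metric, by (S3).

A metric $\delta$ satisfying (L) induces the topology of $d$: take $\mathbf x$ constant. It also has the property
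$$\delta(x_i,y_i)\to0\ \text{ and }\ \mathbf x\text{ escapes}\quad\Longrightarrow\quad\mathbf y\text{ escapes},\tag{1}$$
since a bounded subsequence of $\mathbf y$ would contradict (L).

For a pre-controlled product, put
$$q(x,y)=\min\{d(x,y),\,1/(x|y)\},\qquad\text{where }1/0=\infty .$$
This function is adapted. Indeed, if $\mathbf x$ is bounded then $(x_i|y_i)$ is bounded by (CP2), which gives (L). The forward implication of (G) follows from (S2). For the reverse, let $\mathbf x$ escape and $q(x_i,y_i)\to0$. If $(x_i|y_i)$ were bounded along a subsequence, then $d(x_i,y_i)\to0$ along it, contradicting (S3).

Any two adapted functions are uniformly equivalent, because we may assume that $\mathbf x$ is bounded or escapes and then apply (L) or (G). Hence
$$\text{a metric is adapted if and only if it is uniformly equivalent to }q.\tag{2}$$

**Theorem C.** *Let $X$ be any metric space.*

*(a) Every pre-controlled product has an adapted metric.*

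*(b) Every Higson metric is adapted to some pre-controlled product.*

*(c) Two pre-controlled products are coarsely equivalent if and only if their adapted metrics are uniformly equivalent.*

*Thus pre-controlled products up to coarse equivalence correspond bijectively to Higson metrics up to uniform equivalence.*

*Proof.* (a) The relation $q(x_i,y_i)\to0$ between sequences is transitive. To see this, let $q(x_i,y_i)\to0$ and $q(y_i,z_i)\to0$. We may assume that $\mathbf y$ is bounded or escapes. In the first case $d(x_i,z_i)\to0$ by (L). In the second, $\mathbf x\sim\mathbf z$ by (G) and (S1). Either way $q(x_i,z_i)\to0$.

Consequently, for each $\varepsilon>0$ there is $\eta>0$ such that $q(x,y),q(y,z),q(z,w)<\eta$ implies $q(x,w)<\varepsilon$. So we can choose $\infty=\varepsilon_0>\varepsilon_1>\cdots$ tending to $0$ such that the sets $U_n=\{q<\varepsilon_n\}$ satisfy
$$U_{n+1}\circ U_{n+1}\circ U_{n+1}\subset U_n .$$
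Give a pair $(x,y)$ the weight $\inf\{2^{-n}:(x,y)\in U_n\}$. The weight of a chain $z_0,\dots,z_k$ is the sum of the weights of its $k$ steps. Let $\delta(x,y)$ be the infimum of the weights of chains from $x$ to $y$. This is a pseudometric.

We claim that a chain of weight $<2^{-n}$ has $(z_0,z_k)\in U_n$. We use induction on $k$, for all $n$ at once; the case $k=0$ is trivial. For $k\ge1$, take the largest $j<k$ such that $z_0,\dots,z_j$ has weight $<2^{-n-1}$. By maximality, $z_{j+1},\dots,z_k$ also has weight $<2^{-n-1}$. By induction, $(z_0,z_j)$ and $(z_{j+1},z_k)$ lie in $U_{n+1}$. So does $(z_j,z_{j+1})$, since its weight is $<2^{-n}$. The claim follows.

Therefore $U_{n+1}\subset\{\delta<2^{-n}\}\subset U_n$, so $\delta$ is uniformly equivalent to $q$. Since $q$ vanishes only on the diagonal, $\delta$ is a metric. It is adapted by (2).

(b) Given a Higson metric $\delta$, put
$$(x|y)=\min\{|x|,\ |y|,\ 1/\delta(x,y)\}.$$
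Then (G) holds by (1). From (G) we get (S2) directly, (S1) by the triangle inequality, and (S3) by (H). Apply Lemma 1.

(c) Products with the same relation $\sim$ have the same adapted metrics, and these are all uniformly equivalent. Conversely, (G) recovers $\sim$ from the uniform equivalence class of an adapted metric. Apply Lemma 1. ∎

## 4. The space $\overline X$ and the completion

**Lemma 2.** *Let $\delta$ be a metric adapted to a pre-controlled product, and let $(\widehat X,\delta)$ be the completion of $(X,\delta)$.*

*(a) The Gromov sequences are the escaping $\delta$-Cauchy sequences. Taking limits of representatives identifies $\overline X$ with a subset of $\widehat X$. If $(X,d)$ is complete, this subset is all of $\widehat X$.*

*(b) The sets $V_n$ form a base of the uniformity of $\delta$ on $\overline X$. In particular, $\delta$ induces the topology of $\overline X$.*

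*Proof.* (a) A limit as $i,j\to\infty$ can be tested along all index sequences $i_k,j_k\to\infty$. So (G) gives the first assertion. It also shows that two Gromov sequences are equivalent exactly when they have the same limit in $\widehat X$. By (1), that limit is not in $X$. This gives the identification.

Every point of $\widehat X$ is the limit of a $\delta$-Cauchy sequence in $X$ that escapes or is bounded. In the first case the point lies in $\partial X$. In the second, the sequence is $d$-Cauchy by (L), so the point lies in $X$ if $(X,d)$ is complete.

(b) Note that $V_n\cap X^2=\{q<1/n\}$.

Given $\varepsilon>0$, use (2) to choose $n$ with $\{q<1/n\}\subset\{\delta<\varepsilon\}$ on $X^2$. If $(a,b)\in V_n$, then representatives of $a,b$ satisfy $q(x_i,y_i)<1/n$ eventually. Hence $\delta(a,b)\le\varepsilon$.

Given $n$, use (2) to choose $\varepsilon>0$ with $\{\delta<\varepsilon\}\subset\{q<1/(n+1)\}$ on $X^2$. Let $a,b\in\overline X$ with $\delta(a,b)<\varepsilon$. We show that $(a,b)\in V_n$. This is clear if $a,b\in X$, so suppose by symmetry that $a\in\partial X$. Any representatives of $a,b$ satisfy, for each large $i$, either $(x_i|y_i)>n+1$ or $d(x_i,y_i)<1$. Since $\mathbf x$ escapes, (S3) shows that the first inequality fails only finitely often. Hence $(a|b)\ge n+1$, and $(a,b)\in V_n$. ∎

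## 5. Proof of Theorem A

Fix an adapted metric $\delta$, and regard $\overline X$ as a subspace of $\widehat X$ by Lemma 2.

Suppose that $X$ is proper and (CP4) holds. Then $(X,d)$ is complete, so $\overline X=\widehat X$. Given $\varepsilon>0$, by (2) there is $R$ such that $(x|y)\ge R$ implies $\delta(x,y)<\varepsilon$. By (CP4), every point of $X$ is within $\delta$-distance $\varepsilon$ of the compact set $\{y:|y|\le\rho_4(R)\}$. So $(X,\delta)$ is totally bounded, and its completion is compact.

Conversely, suppose that $\overline X$ is compact. Any bounded sequence in $X$ has a subsequence converging in $\overline X$. Its limit is not in $\partial X$, by (1), because boundary points are limits of escaping sequences. So $X$ is proper.

To prove (CP4), call an integer $m\ge0$ *good for $R$* if for every $x$ with $|x|>m$ there is $y$ with $|y|\le m$ and $(x|y)\ge R$. Suppose that no integer is good for $R$. For each $m$ choose $x_m$ such that $|x_m|>m$ and $(x_m|y)<R$ whenever $|y|\le m$. By compactness and Lemma 2(a), some subsequence of $(x_m)$ is a Gromov sequence. This is impossible, because $(x_m|x_l)<R$ whenever $m\ge|x_l|$.

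Let $\rho_4(R)$ be the least integer that is good for $R$. An integer good for $R$ is good for all smaller values, so $\rho_4$ is non-decreasing. This proves (CP4). ∎

## 6. Proof of Theorem B

**Lemma 3.** *Let $X$ be proper, and let $K$ be a compactification of $X$ with a compatible metric $\delta$. Then $K$ is coarse if and only if $\delta$ restricts to a Higson metric on $X$.*

*Proof.* Condition (L) is automatic. By properness we may assume that $x_i\to x\in X$, and then both sides of (L) say that $y_i\to x$.

The functions $f_a=\delta(a,\cdot)$, for $a\in K$, embed $K$ as a closed subset of $\mathbb C^K$. Since $X$ is dense in $hX$, the inclusion $X\to K$ extends continuously to $hX$ if and only if every $f_a|_X$ does. So $K$ is coarse if and only if every $f_a|_X$ is a Higson function, that is,
$$f_a(x_i)-f_a(y_i)\to0\quad\text{for all }a\in K\text{ and all parallel escaping }\mathbf x,\mathbf y.\tag{3}$$
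Condition (H) implies (3), since $|f_a(x)-f_a(y)|\le\delta(x,y)$. To deduce (H) from (3), we may assume that $x_i\to a\in K$. Then (3) gives $\delta(a,y_i)\to0$, so $\delta(x_i,y_i)\to0$. ∎

Now let $X$ be proper, and hence complete.

*Each $\overline X$ is a coarse compactification.* Take a controlled product and an adapted metric $\delta$. By Lemma 2 and Theorem A, $\overline X$ is the completion of $(X,\delta)$ and is compact. So it is a metrizable compactification of $X$. It is coarse by Lemma 3, since $\delta$ is a Higson metric.

*The map on classes is well defined and injective.* Uniformly continuous maps extend to completions, and continuous maps between compact metric spaces are uniformly continuous. So two compact completions of $X$ are equivalent if and only if their metrics are uniformly equivalent on $X$. By Theorem C(c), this holds if and only if the two products are coarsely equivalent.

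*The map is surjective.* Let $K$ be a coarse compactification with a compatible metric $\delta$. By Lemma 3 and Theorem C(b), the restriction of $\delta$ to $X$ is adapted to a pre-controlled product. The space $K$ is a completion of $(X,\delta)$, and by Lemma 2 so is $\overline X$. Hence $\mathrm{id}_X$ extends to a homeomorphism $\overline X\to K$. In particular $\overline X$ is compact, so the product is controlled by Theorem A. ∎
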